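\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
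\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transverse instability of viscous-dispersive shock profiles]
{Transverse instability of viscous-dispersive shock profiles in compressible
fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar Lax shock profiles of the isentropic Navier--Stokes--Korteweg system are
studied in two or more space dimensions, with general density dependent
viscosity and capillarity. It is proved that arbitrarily weak shocks can be
unstable. For every choice of the constitutive functions, a shock of small
amplitude $a$ is spectrally and nonlinearly unstable as soon as the size $\e$ of
the viscosity is below a fixed multiple of $\sqrt a$, which is the scale on which
the profile begins to oscillate. The number of unstable eigenvalues is at least
of order $\sqrt a/\e$. It is also proved that a Lax shock of any amplitude is
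unstable for all small $\e$, provided that the longitudinal viscosity function
belongs to an open dense set. The proofs rest on a criterion which deduces the
existence of unstable eigenvalues from the failure of analytic continuation of an
averaged Floquet exponent. The same criterion shows that the fronts of the
KP-I--Burgers equation are unstable for all small viscosities.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with shock layers of the isentropic
Navier--Stokes--Korteweg (NSK) system in $d\ge2$ space dimensions. In Eulerian
coordinates the system reads
\begin{equation}\label{NSK}
\left\{
\begin{aligned}
\rho_t+\dv(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p(\rho)&=\e\dv\mathbb S
+\rho\nabla\Big(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\nabla\rho|^2\Big),
\end{aligned}
\right.
\end{equation}
where $\rho>0$ is the density, $u\in\R^d$ is the velocity, and
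\[
\mathbb S=\mu(\rho)(\nabla u+\nabla u^\top)+\big(\nu(\rho)-2\mu(\rho)\big)(\dv u)\,\mathrm{Id}.
\]
The capillarity $\kappa$, the shear viscosity $\mu$ and the longitudinal
viscosity $\nu$ are arbitrary smooth positive functions, and $\e>0$ measures the
size of the viscosity. The pressure $p$ is a smooth, decreasing and convex
function of the specific volume.

The model goes back to Korteweg \cite{Kor} and was given its present form by Dunn
and Serrin \cite{DS}. In it, a Lax shock of the Euler equations is replaced by a
smooth traveling wave, called a \emph{viscous-dispersive shock profile}. Folino,
Lattanzio and Plaza \cite{FLP} showed that this profile exists for all amplitudes
and all coefficients, and that it oscillates when the viscosity is small compared
with the capillarity. Whether such a wave can be observed depends on its
stability.

Much of the work on this question concerns weak monotone shocks in one space
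dimension. Spectral stability was proved by Humpherys \cite{Hu} for constant
capillarity, and in \cite{FLP} for variable coefficients under a structural
condition. Han, Kang, Kim and Lee \cite{HKKL} proved nonlinear stability, and Eun,
Kang and Kim \cite{EKK} obtained a contraction property for large perturbations.
Oscillatory profiles have been studied mostly through the scalar KdV--Burgers
equation, for which stability is known in a bounded range of the ratio of
dispersion to viscosity \cite{BBHY,CEKS}. These results were recently carried over
to two dimensions by Chen, Ravichandar and Shen \cite{CRS}, for dissipative
Kadomtsev--Petviashvili (KP) equations, and by Bronski, Clifton and Hur \cite{BCH},
for a related channel model. Both papers restrict the dispersion and the
transverse width. In the absence of dispersion, weak planar shocks are stable in
several dimensions; see \cite{FS,WW} for precise statements.

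There is a reason to expect a different picture when $\e$ is small. The profile
is then a long, slowly modulated wave train which ends in a solitary wave, and
solitary waves of capillary fluids are unstable to transverse perturbations
\cite{Za,BG,RT}. This does not settle the matter. An unstable mode of the solitary
wave is only an approximate eigenfunction for the profile, and the linearized
operator is far from normal. A disturbance may grow while it crosses the wave
train and then leave it, without producing any spectrum. This is the distinction
between convective and absolute instability \cite{SS}, which Hoefer and Ilan
\cite{HI} studied by asymptotic and numerical methods for inviscid dispersive
shocks. For a generalized KdV--Burgers equation with unstable solitary waves,
unstable fronts were found numerically by Pego, Smereka and Weinstein \cite{PSW}.
We know of no proof in the literature that an NSK or KP--Burgers shock profile is
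transversely unstable.

We prove that the instability does occur. Our first result holds for \emph{all}
constitutive functions: a weak shock with end densities $\rho_-<\rho_+$ is
spectrally unstable whenever
\begin{equation}\label{range}
0<\e\le c\,(\rho_+-\rho_-)^{1/2},
\end{equation}
and the number of its unstable eigenvalues is at least of order
$(\rho_+-\rho_-)^{1/2}/\e$ (see Theorem \ref{thm:weak} below). Up to the value of
$c$, condition \eqref{range} is the condition under which the profile oscillates.
Thus smallness of the amplitude alone never guarantees multidimensional stability
in a capillary fluid. Our second result concerns Lax shocks of \emph{arbitrary
amplitude}. Given $p,\kappa,\mu$ and the shock, the profile is unstable for all
small $\e$ if $\nu$ belongs to an open dense set. In fact every $\nu$ is the
endpoint of a half-line of viscosity functions of which at most one lies outside
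this set (Theorem \ref{thm:large}). In both cases the instability is nonlinear,
in the whole space as well as on a cylinder (Theorem \ref{thm:nonlinear}). We also
prove that KP-I--Burgers fronts are unstable for all small viscosities (Theorem
\ref{thm:KP}), so that the conclusions of \cite{CRS} cannot hold without
restrictions on the parameters. Our constants are not explicit, and for large
shocks we do not know whether exceptional viscosity functions exist.

The method does not locate individual eigenvalues. For large spectral parameter,
the suitably normalized logarithm of the modulus of the Evans function converges
to an average $S$ of Floquet exponents of the periodic waves which make up the
profile. If there were few unstable eigenvalues, $S$ would have a harmonic
continuation up to the unstable eigenvalue of the solitary wave, and we show that
it has none. The idea of obtaining many zeros from the non-analyticity of an
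averaged quantity comes from the theory of semiclassical resonances; see
Sj\"ostrand \cite{Sj}. For weak shocks we compute $S$ with the product solutions of
the linearized KP equation, which were used in \cite{Za,KSF}. For large shocks we
use a form of Gardner's theorem \cite{Ga} on waves of long period.

\subsection*{Plan of the paper}
Section \ref{sec:prel} describes the profiles and the two limits to be studied.
In Section \ref{sec:lin} the spectral problem is reduced to a system which is
regular in both limits. The instability criterion is proved in Section
\ref{sec:crit}. It is applied to small shocks in Section \ref{sec:weak} and to
shocks of arbitrary amplitude in Section \ref{sec:large}. Section \ref{sec:nl}
deals with nonlinear instability, and the appendix with the KP-I--Burgers
equation.

\subsection*{Notations}
Points of $\R^d$ are written $(x,y)\in\R\times\R^{d-1}$. Where confusion with
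$'=d/dx$ is possible, derivatives of constitutive functions carry the subscript
$\rho$. The letters $c,C$ denote positive constants which may change from line to
line. A \emph{rectangle} is a bounded open rectangle whose closure lies in the
open right half of the complex plane.

\section{Preliminaries}\label{sec:prel}

We assume throughout that
\begin{equation}\label{press}
p'(\rho)>0,\qquad \Gamma(\rho):=p''(\rho)+\frac{2p'(\rho)}{\rho}>0
\qquad\text{for }\rho>0 .
\end{equation}
These are the hypotheses of \cite{FLP}, written in terms of the density.

\subsection{Lax shocks and the equation for the profile}
After a Galilean transformation and a reflection, any planar Lax shock is at rest
and is crossed by the fluid in the direction of increasing $x$. Its end states
then satisfy
\[
0<\rho_-<\rho_+,\qquad \rho_\pm u_\pm=j>0,\qquad
j^2=\frac{p(\rho_+)-p(\rho_-)}{1/\rho_--1/\rho_+}.
\]
The function $f(\rho):=p(\rho)-p(\rho_+)+j^2(1/\rho-1/\rho_+)$ is strictly convex
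in $1/\rho$. Hence it is negative exactly on $(\rho_-,\rho_+)$, and
$f'(\rho_-)<0<f'(\rho_+)$. A profile is a steady solution $\rho=R(x)$,
$u=(U(x),0)$ of \eqref{NSK} with $U=j/R$ and $R(\pm\infty)=\rho_\pm$. It solves
\begin{equation}\label{profile}
R\kappa R''+\tfrac12(R\kappa_\rho-\kappa)(R')^2=f(R)+\frac{\e j\nu}{R^2}R' .
\end{equation}
Put $z=(R,Q)$ with $Q=R'$, and $z_\pm=(\rho_\pm,0)$. Along solutions of
\eqref{profile},
\begin{equation}\label{energy}
\begin{gathered}
H(z)'=-\e\,b(z),\qquad\text{where}\\
H(z):=\int_{\rho_+}^R\frac{f(\rho)}{\rho^2}\,d\rho-\frac{\kappa(R)Q^2}{2R},
\qquad b(z):=\frac{j\nu(R)Q^2}{R^4}.
\end{gathered}
\end{equation}
Let $\rho_0$ be the unique zero of $H(\cdot,0)$ in $(0,\rho_-)$, and let
\[
K:=\{z:\ \rho_0\le R\le\rho_+,\ H(z)\ge0\}.
\]
For $\e=0$ the boundary of $K$ is a homoclinic loop to the saddle $z_+$, which is
the \emph{solitary wave}. The interior of $K$ consists of the center $z_-$ and the
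periodic orbits $\{H=E\}$, $0<E<E_{\max}:=H(z_-)$.

For every $\e>0$ there is a profile, unique up to translation
\cite[Section 3]{FLP}; the Lagrangian statement given there is transferred by the
change to the mass coordinate. By \eqref{energy} its orbit lies in $K$. The point
$z_-$ is a focus, so that the profile oscillates, when
$\e j\nu(\rho_-)<2(\rho_-^5\kappa(\rho_-)|f'(\rho_-)|)^{1/2}$.

\subsection{Small shocks}
Let $\bar\rho=(\rho_++\rho_-)/2$ and $a=(\rho_+-\rho_-)/2$. For small $a$ we set
\begin{equation}\label{scal}
\eta^2:=\frac{\Gamma(\bar\rho)\,a}{6\bar\rho\,\kappa(\bar\rho)},\qquad
h:=\frac\e\eta,\qquad X:=\eta x,\qquad R=\bar\rho-a\phi(X),
\end{equation}
and we denote $d/dX$ by a dot. Since $j^2=\bar\rho^2p'(\bar\rho)+O(a)$, we have
$f(R)=\frac12a^2(\phi^2-1)(\Gamma(\bar\rho)+O(a))$, and \eqref{profile} becomes
\begin{equation}\label{kdv}
\ddot\phi=3(1-\phi^2)+O(\eta^2+h).
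\end{equation}
The errors here and below are measured in $C^1$ on bounded sets of the
$(\phi,\dot\phi)$-plane, uniformly for $\bar\rho$ in a compact subset of
$(0,\infty)$. Multiplied by $\bar\rho/(2\kappa(\bar\rho)a^2\eta^2)$, the energy
equals $H_0+O(\eta^2)$, where
\begin{equation}\label{H0}
H_0(\phi,\dot\phi):=1+\tfrac12(3\phi-\phi^3)-\tfrac14\dot\phi^2,
\end{equation}
and its $X$-derivative is $-h(b_0+O(\eta^2))\dot\phi^2$ with a positive continuous
function $b_0=b_0(\bar\rho)$.

\subsection{The two limits}\label{sub:limits}
We consider sequences of profiles, indexed by $n$, of two kinds.
\begin{itemize}
\item[(F)] \emph{Fixed shock.} The shock is fixed, $\e_n\to0$, and the
longitudinal viscosities $\nu_n$ converge to $\nu$ in $C^2([\rho_0,\rho_+])$. Here
we put $\eta=1$, $h_n=\e_n$ and $X=x$.
\item[(W)] \emph{Weak shocks.} The constitutive functions are fixed,
$\bar\rho_n\to\rho_*>0$, $\eta_n\to0$ and $h_n\to0$. Here we put
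$z=(\phi,\dot\phi)$, $z_\pm=(\mp1,0)$, $H=H_0$, $b=b_0(\rho_*)\dot\phi^2$,
$K=\{-1\le\phi\le2,\ H_0\ge0\}$ and $E_{\max}=2$.
\end{itemize}
In both cases the profile $z_n(X)$ is an orbit from $z_-$ to $z_+$ of a vector
field $F_n$, and $\sup_X\dist(z_n(X),K)\to0$. Near $K$, $F_n$ converges in $C^1$ to
a field $F$ with first integral $H$ and with the phase portrait described above.
Moreover
\begin{equation}\label{loss}
\frac{d}{dX}H_n(z_n)=-h_nb_n(z_n),\qquad H_n(z_+)=0,
\end{equation}
where $H_n\to H$ in $C^1$ and $0\le b_n\to b$ uniformly. We write $\oint_E$ for the
integral in $X$ over one period of the orbit $\{H=E\}$ of $F$, and
\[
L(E):=\oint_E1,\qquad I(E):=\oint_Eb .
\]
Thus $h_nI(E)$ is, to leading order, the energy lost in one oscillation. As
$E\to0$, $I(E)$ has a positive limit and $L(E)$ is comparable to $|\log E|$.

\section{Linearization and the Evans function}\label{sec:lin}

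\subsection{The linearized equations}
Consider perturbations of $(\rho,u_1,u_2)$ of the form
$(r,v,ikw)(x)\,e^{\lambda t+iky_1}$ with $k>0$, the other velocity components being
zero. Dividing the momentum equation by $\rho$ and linearizing, we obtain
\begin{equation}\label{lin}
\begin{aligned}
\lambda r+(Ur+Rv)'-k^2Rw&=0,\\
\lambda v+(Uv+q)'&=\e V_1,\\
\lambda w+Uw'+q&=\e V_2,
\end{aligned}
\end{equation}
where, with $G:=f'(R)/R-\kappa_\rho R''-\frac12\kappa_{\rho\rho}(R')^2$,
\begin{align*}
q&=-(\kappa r')'+(G+U^2/R+\kappa k^2)r,\\
RV_1&=\big(\nu v'-(\nu-2\mu)k^2w+\nu_\rho U'r\big)'-k^2\mu(w'+v)-(\nu U')'r/R,\\
RV_2&=\big(\mu(w'+v)\big)'+(\nu-2\mu)v'-\nu k^2w+(\nu-2\mu)_\rho U'r .
\end{align*}

\begin{definition}
A number $\lambda$ with $\Re\lambda>0$ is an \emph{unstable eigenvalue at wave
number $k$} if \eqref{lin} has a nontrivial solution which decays exponentially
as $x\to\pm\infty$. The profile is then called \emph{spectrally unstable}.
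Eigenvalues are counted according to their order as zeros of the Evans function
(see \cite{KP} and Lemma \ref{lem:evans} below).
\end{definition}

Introduce the mass flux, the Bernoulli function and the rotational part of the
velocity,
\[
m=Ur+Rv,\qquad B=\lambda w+Uv+q,\qquad \omega=v-w'.
\]
Then \eqref{lin} is equivalent to
\begin{equation}\label{first}
\begin{aligned}
(\kappa r')'&=(G+\kappa k^2)r+Um/R+\lambda w-B,\\
m'&=-\lambda r+k^2Rw,\\
w'&=(m-Ur)/R-\omega,\\
B'&=-\lambda\omega+\e V_1,\\
(\e\mu/R)\,\omega'&=U\omega-B+\e V_3,
\end{aligned}
\end{equation}
where $RV_3=\nu v'+\mu_\rho R'(2v-\omega)-\nu k^2w+(\nu-2\mu)_\rho U'r$. Since
$v=(m-Ur)/R$, the first three equations express $v'$ and $v''$, and therefore
$V_1$ and $V_3$, as linear functions of $(r,\kappa r',m,w,B,\omega)$.

We rescale by setting $\lambda=\eta^3\hat\lambda$, $k=\eta^2\hat k$ and
\[
Y=\big(r,\ \eta^{-1}\kappa r',\ \eta^{-2}m,\ \eta w,\ \eta^{-2}B\big)^\top,
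\qquad\sigma=\eta^{-2}\omega .
\]
In case (F) we fix $k$ and write $\zeta=\lambda$. In case (W) we choose $\hat k$
and define $\zeta$ by
\begin{equation}\label{kzeta}
\hat k^2=\frac{3\bar\rho\,\kappa(\bar\rho)}{p'(\bar\rho)},\qquad
\hat\lambda=\frac{2\bar\rho\,\kappa(\bar\rho)}{\sqrt{p'(\bar\rho)}}\,\zeta .
\end{equation}
In both cases $R'=O(\eta^3)$, $R''=O(\eta^4)$ and $G=O(\eta^2)$. Hence, if $\zeta$
is bounded and $|Y|+|\sigma|\le1$, then $v,w'=O(1)$, $r',v'=O(\eta)$,
$r'',v''=O(\eta^2)$, $m',k^2w=O(\eta^3)$ and $m''=O(\eta^4)$. It follows that
$V_1=O(\eta^2)$ and $V_3=O(\eta)$. System \eqref{first} therefore becomes
\begin{equation}\label{scaled}
\begin{aligned}
\dot Y_1&=Y_2/\kappa,\\
\dot Y_2&=(\eta^{-2}G+\eta^2\kappa\hat k^2)Y_1+UY_3/R+\hat\lambda Y_4-Y_5,\\
\dot Y_3&=-\hat\lambda Y_1+\hat k^2RY_4,\\
\dot Y_4&=(\eta^2Y_3-UY_1)/R-\eta^2\sigma,\\
\dot Y_5&=-\eta^2\hat\lambda\sigma+O(h),\\
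h\eta^2\dot\sigma&=(j/\mu)(\sigma-Y_5/U)+O(h),
\end{aligned}
\end{equation}
where $O(h)$ stands for linear forms in $(Y,\sigma)$ whose coefficients are
polynomial in $\zeta$ and of size $O(h)$, uniformly in $X$.

\subsection{Elimination of the fast variable}
We define the limiting matrices
\begin{equation}\label{block}
\cA(z,\zeta)=\begin{pmatrix}A(z,\zeta)&*\\0&\alpha(z,\zeta)\end{pmatrix}\in\C^{5\times5},
\qquad A(z,\zeta)\in\C^{4\times4},
\end{equation}
by putting $\sigma=Y_5/U$ in the first five equations of \eqref{scaled} and letting
$n\to\infty$. They do not depend on $\mu$ or $\nu$, and $\tr A=0$.

In case (F), $\alpha=-\zeta/U$, and $\dot Y=AY$ is the system
\begin{equation}\label{EK}
\begin{gathered}
(\kappa r')'=(G+\kappa k^2)r+Um/R+\zeta w,\\
m'=-\zeta r+k^2Rw,\qquad w'=(m-Ur)/R
\end{gathered}
\end{equation}
for $(r,\kappa r',m,w)$. Here $R''$ is expressed in $G$ through \eqref{profile}
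with $\e=0$.

In case (W), $\alpha=0$. Moreover $R\to\rho_*$, $U\to\sqrt{p'(\rho_*)}$ and
$\eta^{-2}G=-6\kappa(\rho_*)\phi+o(1)$. Eliminating $Y_1,Y_2,Y_3$ and using
\eqref{kzeta}, we find that $\dot Y=AY$ is equivalent to the linearized KP-I
equation for $w=Y_4$,
\begin{equation}\label{KPlin}
\frac{d}{dX}\big(\dddot w+6\phi\dot w+4\zeta w\big)+3w=0 .
\end{equation}

\begin{proposition}\label{prop:red}
Let $\Omega$ be a rectangle. For large $n$ there is a bounded row vector
$\Theta_n(X,\zeta)$, holomorphic in $\zeta\in\Omega$, such that
$\tilde\sigma=\sigma-\Theta_nY$ satisfies the scalar equation
\[
h\eta^2\dot{\tilde\sigma}=(j/\mu+o(1))\,\tilde\sigma .
\]
On $\{\tilde\sigma=0\}$, system \eqref{scaled} reduces to
\begin{equation}\label{reduced}
\dot Y=A_n(X,\zeta)Y,\qquad
\sup_{X\in\R,\ \zeta\in\Omega}|A_n(X,\zeta)-\cA(z_n(X),\zeta)|\to0 .
\end{equation}
\end{proposition}

\begin{proof}
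Write $\Theta_nY=Y_5/U+\Theta Y$. The coefficient of $Y$ in the equation for
$\tilde\sigma$ vanishes if and only if $\Theta$ solves a Riccati equation
\[
h\eta^2\dot\Theta=(j/\mu)\Theta+\mathcal G(X,\Theta,\zeta),
\]
in which $\mathcal G$ and its Lipschitz constant in $\Theta$ are $O(h)$ for
$|\Theta|\le1$. Since $j/\mu\ge c$, the map
\[
\Theta\mapsto-\frac1{h\eta^2}\int_X^\infty
\exp\Big(-\frac1{h\eta^2}\int_X^{X'}\frac j\mu\Big)\mathcal G(X',\Theta(X'),\zeta)\,dX'
\]
is a contraction of the unit ball of bounded continuous functions. Its fixed
point is $O(h)$ and holomorphic in $\zeta$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:hyp}
In both cases the following hold.
\begin{itemize}
\item[(i)] For $\Re\zeta>0$, each matrix $A(z_\pm,\zeta)$ has two eigenvalues with
positive real part and two with negative real part.
\item[(ii)] For all large real $\zeta$ and every orbit $z(X)$ of $F$ in $K$, the
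system $\dot Y=A(z(X),\zeta)Y$ has no nontrivial solution which is bounded on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The eigenvalues $\xi$ solve
\[
(\zeta+U\xi)^2+R\kappa(\xi^2-k^2)^2-p'(R)(\xi^2-k^2)=0\quad\text{or}\quad
\xi^4\mp6\xi^2+4\zeta\xi+3=0,
\]
respectively. In either case $\xi\in i\R$ forces $\zeta\in i\R$, so it suffices to
count as $\zeta\to+\infty$. In case (F), $\xi^4\sim-\zeta^2/(R\kappa)$. In case (W),
three roots satisfy $\xi^3\sim-4\zeta$ and the fourth is $\xi\sim-3/(4\zeta)$.

(ii) We may take $Y$ real. In case (F) let
$\mathcal Q=Y_1Y_2+Y_3Y_4+\delta(Y_2Y_4-Y_1Y_3)$. Then
\[
\dot{\mathcal Q}=\frac{Y_2^2}\kappa+\frac{Y_3^2}R
+\delta\Big(\frac1R-\frac1\kappa\Big)Y_2Y_3+\delta\zeta(Y_1^2+Y_4^2)
+O\big((|Y_1|+|Y_4|)|Y|\big),
\]
with an error independent of $\zeta$. Taking $\delta$ small and then $\zeta$ large
gives $\dot{\mathcal Q}\ge c|Y|^2$. In case (W) let
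\[
\mathcal Q=\dot w\ddot w+\tfrac12\ddot w^2-(w+\dot w)\dddot w
-3\phi(2w\dot w+\dot w^2)-(2\zeta+\tfrac32)w^2 .
\]
Then $\dot{\mathcal Q}=3w^2+\ddot w^2+(4\zeta-6\phi+3\dot\phi)\dot w^2
\ge w^2+\dot w^2+\ddot w^2$ for large $\zeta$.

For a bounded solution $\mathcal Q$ is bounded. Hence $Y$, respectively
$(w,\dot w,\ddot w)$, is square integrable and uniformly continuous, and tends to
zero at $\pm\infty$. So $\mathcal Q(\pm\infty)=0$, and the solution vanishes.
\end{proof}

\subsection{The Evans function}
Fix a rectangle $\Omega$. Let $\gamma>0$ be so small that the unstable eigenvalues
of $A(z_\pm,\zeta)$ have real part greater than $\gamma$ for
$\zeta\in\overline\Omega$. Since $\Re\alpha\le0$, the matrices
$\cA(z_\pm,\zeta)-\gamma$ are hyperbolic, with two unstable and three stable
eigenvalues. We shall use the following standard consequence of the
Lyapunov--Perron method \cite{Co,KP}.
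\begin{itemize}
\item[(LP)] Suppose that $|A_n-\cA(z_-,\zeta)|\le\delta$ on $(-\infty,X_0]$, with
$\delta$ small. Then the values at $X_0$ of the solutions of \eqref{reduced} which
are $O(e^{\gamma X})$ at $-\infty$ form a graph over the unstable subspace of
$\cA(z_-,\zeta)-\gamma$. The graph map is holomorphic in $\zeta$ and has norm
$O(\delta)$. The same holds on $[X_0,\infty)$ with the stable subspace of
$\cA(z_+,\zeta)-\gamma$.
\end{itemize}
For large $n$ we obtain holomorphic bases $Y^1,Y^2$ and $Z^1,Z^2,Z^3$ of the
solutions which are $O(e^{\gamma X})$ at $-\infty$ and at $+\infty$, respectively.
The function
\[
D_n(\zeta):=\det(Y^1,Y^2,Z^1,Z^2,Z^3)
\]
depends on the bases and on the point of evaluation only through a nonvanishing
factor. Let $N_n(\Omega)$ be the number of its zeros in $\Omega$, with multiplicity.

\begin{lemma}\label{lem:evans}
For large $n$, $D_n$ is the Evans function of \eqref{scaled} up to a nonvanishing
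factor. In particular, its zeros in $\Omega$ correspond to unstable eigenvalues at
wave number $k$.
\end{lemma}

\begin{proof}
For fixed $n$ the coefficients of \eqref{scaled} converge exponentially at
$\pm\infty$. The reduction of Proposition \ref{prop:red} applies to the two
limiting constant systems as well. So each of them has one eigenvalue with large
positive real part and five eigenvalues close to those of $\cA(z_\pm,\zeta)$. Thus
three eigenvalues have real part greater than $\gamma$.

We claim that the other three have negative real part. This is clear except, in
case (W), for the one which tends to $\alpha=0$. At a constant state, \eqref{lin}
has the shear solutions $(r,v,w)=(0,k^2,\xi)e^{\xi x}$, where
$\lambda+U\xi=\delta(\xi^2-k^2)$ and $\delta=\e\mu/R$. One root is
\[
\xi=\frac{U-\sqrt{U^2+4\delta(\lambda+\delta k^2)}}{2\delta}=O(\eta^3).
\]
It has negative real part, because $\Re\sqrt\varsigma\ge\sqrt{\Re\varsigma}$ for
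$\Re\varsigma>0$. Since $\xi/\eta\to0$, this is the eigenvalue in question, and
the claim follows.

Hence a solution of \eqref{scaled} is $O(e^{\gamma X})$ at one end if and only if
it decays exponentially there, and both spaces of decaying solutions have
dimension three. Solutions decaying at $+\infty$ have $\tilde\sigma=0$. Those
decaying at $-\infty$ are spanned by $Y^1,Y^2$, for which $\tilde\sigma=0$, and by a
third solution with $\tilde\sigma\ne0$. The six-dimensional Wronskian therefore
factors as asserted.
\end{proof}

\section{An instability criterion}\label{sec:crit}

\subsection{Averaging along the profile}
The description of a weakly damped profile as a modulated periodic wave is
classical \cite{Jo}. We need a weak form of it which is valid up to the homoclinic
loop. Fix $E_1\in(0,E_{\max})$ and a small closed disc $\cN$ centered at $z_+$. Let
$X_n^-$ be the first point at which $H_n(z_n)=E_1$, and $X_n^+$ the last point at
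which $z_n\in\partial\cN$.

\begin{lemma}\label{lem:aver}
For large $n$ we have $0<X_n^+-X_n^-\le C/h_n$. Along a subsequence there is
$c_+\ge0$ such that, for every function $\psi$ continuous near $K$,
\begin{equation}\label{aver}
h_n\int_{X_n^-}^{X_n^+}\psi(z_n)\,dX\longrightarrow
c_+\psi(z_+)+\int_0^{E_1}\Big(\oint_E\psi\Big)\frac{dE}{I(E)} .
\end{equation}
\end{lemma}

\begin{proof}
The forward $F$-orbit of any limit point of $z_n(X_n^+)$ stays in $\cN$, so it
lies on the loop. Hence $H_n(z_n(X_n^+))\to0$ and $X_n^-<X_n^+$.

We make two observations. First, the compact set
$\{z\in K:H\le E_1\}\setminus\operatorname{int}\cN$ contains no equilibrium, so the
integral of $b$ over an $F$-orbit of unit duration starting in it is bounded
below. By \eqref{loss}, $H_n(z_n)$ decreases by at least $ch_n$ on $[X,X+1]$
whenever $X\ge X_n^-$ and $z_n(X)\notin\operatorname{int}\cN$. Second, in linear
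coordinates centered at $z_+$ which diagonalize $DF(z_+)$, orbits of $F_n$ in
$\cN$ satisfy $\frac d{dX}(\xi_1^2-\xi_2^2)\ge c(\xi_1^2+\xi_2^2)$. So an orbit
segment in $\cN$ which stays at distance at least $\delta$ from $z_+$ has duration
at most $C(1+|\log\delta|)$.

Define $t_0=X_n^+$ and
$t_{i+1}=\max\{X\le t_i-1:z_n(X)\notin\operatorname{int}\cN\}$. As long as
$t_i\ge X_n^-$, the first observation gives $c(i+1)h_n\le H_n(z_n(t_i))\le E_1$.
Thus $i\le C/h_n$, and $|z_n(X)-z_+|\ge c(i+1)h_n$ for all $X\le t_i$. By the
second observation,
\[
X_n^+-X_n^-\le C\sum_{0\le i\le C/h_n}\big(1+|\log((i+1)h_n)|\big)\le C/h_n .
\]

The left side of \eqref{aver} thus defines measures of bounded mass. Let
$\mathfrak m$ be a weak limit; it is supported in $K\cap\{H\le E_1\}$. Integrating
$\frac d{dX}\psi(z_n)$, we get $\int\nabla\psi\cdot F\,d\mathfrak m=0$ for all
$\psi\in C^1$, so $\mathfrak m$ is invariant under the flow of $F$. A finite
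invariant measure on the loop is concentrated at $z_+$, and on a periodic orbit it
is a multiple of $dX$. Therefore
\[
\int\psi\,d\mathfrak m=c_+\psi(z_+)+\int_{(0,E_1]}\Big(\oint_E\psi\Big)d\varpi(E)
\]
for some measure $\varpi$. By \eqref{loss},
$\int\chi(H)\,b\,d\mathfrak m=\int_0^{E_1}\chi\,dE$ for every continuous $\chi$.
As $b(z_+)=0$, this means that $I\,d\varpi=dE$.
\end{proof}

\subsection{The criterion}
Let $M(E,\zeta)$ be a monodromy matrix of $\dot Y=A(z(X),\zeta)Y$ along the orbit
$\{H=E\}$. Let $\Lambda(E,\zeta)$ be the logarithm of the spectral radius of
$\wedge^2M(E,\zeta)$, that is, of the modulus of the product of the two largest
Floquet multipliers. Then $|\Lambda|\le CL(E)$, locally uniformly in $\zeta$.

\begin{proposition}\label{prop:crit}
Let $\Omega$ be a rectangle containing a real number $\zeta_1$ for which Lemma
\ref{lem:hyp}(ii) holds. There are a disc $\Omega_0\subset\Omega$ centered at
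$\zeta_1$ and a number $E_1\in(0,E_{\max})$, both independent of $\mu$ and $\nu$,
with the following property. If the function
\begin{equation}\label{defS}
S(\zeta):=\int_0^{E_1}\frac{\Lambda(E,\zeta)}{I(E)}\,dE,\qquad\zeta\in\Omega_0,
\end{equation}
has no harmonic extension to $\Omega$, then
$\displaystyle\liminf_{n\to\infty}h_nN_n(\Omega)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: dichotomy near $\zeta_1$.} We use the theorem of Selgrade \cite{Se}
and Sacker and Sell \cite{SaSe}: a linear skew-product flow over a compact chain
recurrent base which has no nontrivial bounded solution has an exponential
dichotomy, with continuous stable and unstable bundles. The set $K$ is chain
recurrent, since periodic points are dense in it. So $A(\cdot,\zeta_1)$ has a
dichotomy over $K$. Both bundles have rank two, by Lemma \ref{lem:hyp}(i) and the
connectedness of $K$. By roughness \cite{Co} the same is true of
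$A(\cdot,\zeta)-\gamma'$, with continuous dependence on $\zeta$, for $\zeta$ in a
small closed disc $\overline\Omega_0$ and $0\le\gamma'\le\gamma$, after decreasing
$\gamma$. In particular, for $\zeta\in\Omega_0$ the matrix $M(E,\zeta)$ has two
eigenvalues inside the unit circle and two outside.

Since $\Re\alpha\le0$, \eqref{block} shows that $\cA(\cdot,\zeta)-\gamma$ has no
nontrivial bounded solution either. Hence it has a dichotomy over $K$. Its
unstable bundle $\E^u(z,\zeta)$ has rank two and is that of $A$. We extend it
continuously to a neighborhood of $K$.

\emph{Step 2: an upper bound on $\Omega$.} Take $E_1$ close to $E_{\max}$ and $\cN$
small. Then for large $n$ (LP) applies, with $\delta$ as small as we wish, on
$(-\infty,X_n^-]$ and on $[X_n^+,\infty)$. Fix bases of the two spectral subspaces
in (LP) which are holomorphic near $\overline\Omega$. Choose $Y^i(X_n^-)$ and
$Z^i(X_n^+)$ to be their lifts to the graphs, and evaluate $D_n$ at $X_n^+$. By
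Gronwall's inequality and Lemma \ref{lem:aver},
\begin{equation}\label{upper}
s_n:=h_n\log|D_n|\le C\qquad\text{on }\Omega .
\end{equation}

\emph{Step 3: the limit on $\Omega_0$.} Fix $\zeta\in\Omega_0$ and let $\F_n(X)$ be
the span of $Y^1(X)$ and $Y^2(X)$. We claim that
\begin{equation}\label{track}
\sup_{X\in\R}\dist\big(\F_n(X),\E^u(z_n(X),\zeta)\big)\to0
\end{equation}
in the Grassmannian. Let $\varrho>0$ be small. By Step 1 there is $T$ such that
the time-$T$ evolution of the limiting system maps planes within $\varrho$ of
$\E^u$ to planes within $\varrho/2$ of $\E^u$, uniformly over $K$. By
\eqref{reduced} and continuous dependence, for large $n$ and every $X$ the
evolution of \eqref{reduced} from $X$ to $X+T$ maps planes within $\varrho$ of
$\E^u(z_n(X),\zeta)$ to planes within $\varrho$ of $\E^u(z_n(X+T),\zeta)$. For
large $n$, (LP) shows that $\F_n(X)$ is within $\varrho$ of $\E^u(z_n(X),\zeta)$ for
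all $X$ near $-\infty$. Iterating gives \eqref{track}.

Let $\psi(z)=\Re\tr(\Pi^u(z)\cA(z,\zeta))$, where $\Pi^u(z)$ is the orthogonal
projection onto $\E^u(z,\zeta)$. By Liouville's formula for the area of a
parallelogram and by \eqref{track},
\[
\frac d{dX}\log|Y^1\wedge Y^2|=\psi(z_n)+o(1)\qquad\text{uniformly in }X .
\]
The same formula gives $\oint_E\psi=\Lambda(E,\zeta)$ and
$\psi(z_+)=\Re\beta(\zeta)$. Here $\beta(\zeta)$ is the sum of the unstable
eigenvalues of $A(z_+,\zeta)$, which is holomorphic for $\Re\zeta>0$.

If $\cN$ is small, $\F_n(X_n^+)$ and the span of the $Z^i(X_n^+)$ are close to the
unstable and stable subspaces of $\cA(z_+,\zeta)-\gamma$. So $|D_n(\zeta)|$ is
comparable to $|Y^1\wedge Y^2|(X_n^+)$, while $|Y^1\wedge Y^2|(X_n^-)$ is
comparable to $1$. Along a subsequence for which \eqref{aver} holds, we obtain
\begin{equation}\label{limit}
s_n(\zeta)\to S(\zeta)+c_+\Re\beta(\zeta)\qquad\text{for every }\zeta\in\Omega_0 .
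\end{equation}

\emph{Step 4: conclusion.} Suppose that $h_nN_n(\Omega)\to0$ along a subsequence.
We may assume that \eqref{limit} holds along it. The functions $s_n$ are
subharmonic and uniformly bounded above by \eqref{upper}, and they do not tend to
$-\infty$. By \cite[Theorem 4.1.9]{Ho}, a further subsequence converges in
$L^1_{\rm loc}(\Omega)$ to a subharmonic function $s_\infty$, and
$s_\infty=\limsup s_n$ almost everywhere. The measure $\Delta s_n$ has mass
$2\pi h_nN_n(\Omega)\to0$, so $s_\infty$ is harmonic. By \eqref{limit} and the
continuity of $S$, the function $s_\infty-c_+\Re\beta$ is a harmonic extension of
$S$ to $\Omega$.
\end{proof}

\section{Spectral instability of small shocks}\label{sec:weak}

In this section we are in case (W). The periodic waves satisfy
\begin{equation}\label{cnoidal}
\ddot\phi=3(1-\phi^2),\qquad\dot\phi^2=6\phi-2\phi^3+4(1-E),\qquad0<E<2 .
\end{equation}
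A constant factor in $S$ is irrelevant, so we take $I(E)=\oint_E\dot\phi^2$. We
shall compute $dS/d\zeta$ for large real $\zeta$ and continue it along the real axis
down to $\zeta_0:=1/\sqrt2$, the eigenvalue of the solitary wave found in \cite{Za}.
Put
\[
s=2\zeta^2,\qquad\tau=\frac{s-1}{\sqrt{2s}},
\]
so that $\tau$ is an analytic coordinate on $\zeta>0$ which vanishes at $\zeta_0$.
Define
\begin{align*}
P(\theta,s)&:=4\theta^3+1-\frac s2-\frac{(6\theta^2-1)^2}{2s}
=4\theta^3+\frac{6\theta^2-18\theta^4}{s}-\tau^2,\\
\Upsilon(\theta,s)&:=2\theta-\frac{6\theta^2-1}{s}-1+P(\theta,s),\qquad
J(E):=\frac{2L(E)}{I(E)} .
\end{align*}
The function $J$ is positive, and it is comparable to $|\log E|$ as $E\to0$.

\begin{lemma}\label{lem:formula}
If $\zeta_1$ is large enough, then for real $\zeta$ near $\zeta_1$,
\begin{equation}\label{Psi}
\frac{dS}{d\zeta}=\Psi(s):=\int_0^{E_1}\ \sum_{\Re\theta>0}\operatorname{Res}_\theta\,
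\frac{\frac56+J(E)\Upsilon(\theta,s)}{P(\theta,s)-E}\;dE .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the Lam\'e equation.} Let $\vartheta$ be large and let $g$ be either
square root of $4\vartheta^3-3\vartheta+1-E$. Put $\chi=\phi+2\vartheta>0$. From
\eqref{cnoidal},
\begin{equation}\label{lame}
2\chi\ddot\chi-\dot\chi^2+4g^2=4(\vartheta-\phi)\chi^2 .
\end{equation}
Hence $\psi=\sqrt\chi\,\exp\big(-\int_0^Xg/\chi\big)$ satisfies
\begin{equation}\label{lax}
\ddot\psi=(\vartheta-\phi)\psi,\qquad
2(\phi+2\vartheta)\dot\psi-\dot\phi\,\psi=-2g\psi .
\end{equation}
We also need the identity
\begin{equation}\label{dtheta}
\frac d{d\vartheta}\oint_E\frac g\chi=\frac1{2g}\oint_E\chi .
\end{equation}
Its left side equals
$\frac1{2g}\oint_E\big((12\vartheta^2-3)/\chi-4g^2/\chi^2\big)$. By \eqref{lame}
and an integration by parts,
$\oint_E4g^2/\chi^2=\oint_E\big(4(\vartheta-\phi)-\ddot\chi/\chi\big)$. Since
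$12\vartheta^2-3+\ddot\chi=3(2\vartheta-\phi)\chi$, \eqref{dtheta} follows.

\emph{Step 2: product solutions.} Let $\theta$ be a large positive root of
$P(\theta,s)=E$, and put
\[
\vartheta_{1,2}=\theta\pm\tfrac12,\qquad g_{1,2}=\zeta\pm\frac{6\theta^2-1}{2\zeta}.
\]
We have $4\vartheta_{1,2}^3-3\vartheta_{1,2}=4\theta^3\pm(6\theta^2-1)$, so the
equation $P=E$ says that $g_i^2=4\vartheta_i^3-3\vartheta_i+1-E$ for $i=1,2$. Let
$\psi_i$ be the corresponding functions from Step 1. Put $w=\psi_1\psi_2$ and
$W=\dot\psi_1\psi_2-\psi_1\dot\psi_2$. The first equation in \eqref{lax} gives
\[
\dot W=w,\qquad\dddot w=4(\theta-\phi)\dot w-2\dot\phi\,w-W,
\]
and the second gives $(2\phi+4\theta)\dot w+2W-2\dot\phi\,w=-4\zeta w$. Therefore
$\dddot w+6\phi\dot w+4\zeta w=-3W$, and $w$ solves \eqref{KPlin}. Its Floquet
multiplier is $e^{-\Xi}$, where
\[
\Xi=\oint_E\Big(\frac{g_1}{\phi+2\vartheta_1}+\frac{g_2}{\phi+2\vartheta_2}\Big).
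\]

As $s\to\infty$, uniformly in $E$, three roots of $P=E$ satisfy $\theta^3\sim s/8$
and the fourth is $\theta\sim2s/9$. So exactly two roots have positive real part,
and they are real, simple and large. For $\theta\sim(s/8)^{1/3}$ both $g_i$ are
positive and $\Xi/L\to\infty$. For $\theta\sim2s/9$ we have $g_1>0>g_2$, and
\eqref{dtheta} shows that $\Xi>0$ and $\Xi/L\to0$. We have thus found two distinct
multipliers in $(0,1)$. The other two lie outside the unit circle, by Step 1 of the
proof of Proposition \ref{prop:crit}, and $\det M=1$. Hence $\Lambda$ is the sum of
$\Xi$ over the two roots with positive real part.

\emph{Step 3: differentiation.} At fixed $\theta$ we have
$\partial_\zeta P=-2g_1g_2/\zeta$, so $d\theta/d\zeta=2g_1g_2/(\zeta P_\theta)$. By
\eqref{dtheta},
\begin{align*}
\frac{d\Xi}{d\zeta}
&=\frac1{\zeta P_\theta}\oint_E\big(g_2(\phi+2\vartheta_1)+g_1(\phi+2\vartheta_2)\big)\\
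&=\frac2{P_\theta}\oint_E\Big(\phi+2\theta-\frac{6\theta^2-1}s\Big).
\end{align*}
The two equations in \eqref{cnoidal} give
$I=-\oint_E\phi\ddot\phi=3\oint_E(\phi^3-\phi)$ and
$I=\oint_E(6\phi-2\phi^3)+4(1-E)L$. Eliminating $\oint_E\phi^3$, we find
$\oint_E\phi=\frac5{12}I-(1-E)L$. Thus
\[
\frac1I\frac{d\Xi}{d\zeta}=\frac{\frac56+J\Upsilon}{P_\theta}.
\]
Since $J$ is integrable on $(0,E_1)$, we may differentiate \eqref{defS} under the
integral sign, and \eqref{Psi} follows.
\end{proof}

\begin{lemma}\label{lem:sing}
The function $\Psi$ is real analytic on $s>1$. It has no expansion of the form
$c_0+c_1\tau+O(\tau^2)$ as $\tau\downarrow0$. Consequently, $S$ has no harmonic
extension to a rectangle containing the segment $[\zeta_0,\zeta_1]$.
\end{lemma}

\begin{proof}
For $s>0$ and real $\xi$ we have $\Im P(i\xi,s)=-4\xi^3$, and $P(0,s)=-\tau^2$. So
the quartic $P-E$ has no root on the imaginary axis when $E+\tau^2>0$. Near any
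such $(E,s)$ the sum in \eqref{Psi} is an integral over a fixed contour. It is
therefore holomorphic in $s$ and bounded by $C(1+J(E))$. This proves the first
assertion. It also shows that, for any $\delta>0$, the part of $\Psi$ coming from
$E\ge\delta$ is analytic across $s=1$.

Next, $P(\theta,1)=2\theta^2(3+2\theta-9\theta^2)$ has a double root at $0$, a
simple positive root and a simple negative root. For small $\delta$, the
contribution of the simple positive root to the integral over $(0,\delta)$ is
analytic across $s=1$ as well. To describe the two small roots, write
$P=\varrho^2-\tau^2$ with
\[
\varrho=\theta\,\big(6/s+4\theta-18\theta^2/s\big)^{1/2}.
\]
Let $\theta=\theta(\varrho,\tau)$ be the inverse function. It is analytic near
$(0,0)$, and $\theta_\varrho(0,\tau)=\sqrt{s/6}$. The small root with positive real
part corresponds to $\varrho=\sqrt{E+\tau^2}$, and there
$1/P_\theta=\theta_\varrho/(2\varrho)$. For $\tau>0$ the term $\frac56$ contributes
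\[
\tfrac56\big(\theta(\sqrt{\delta+\tau^2},\tau)-\theta(\tau,\tau)\big),
\]
which is analytic at $\tau=0$. For the remaining term we separate even and odd
powers of $\varrho$ and write
\[
\Upsilon\,\theta_\varrho=\Upsilon_0(\tau)+\varrho\,\Upsilon_1(\varrho^2,\tau)
+\varrho^2\,\Upsilon_2(\varrho^2,\tau)
\]
with analytic functions $\Upsilon_i$. Here
\begin{equation}\label{Ups0}
\Upsilon_0(\tau)=\frac{1-s^2}{2s}\sqrt{\frac s6}=-\frac\tau{\sqrt3}+O(\tau^2).
\end{equation}
The remaining term is
\[
\frac12\int_0^\delta J(E)\Big(\frac{\Upsilon_0(\tau)}{\sqrt{E+\tau^2}}
+\Upsilon_1(E+\tau^2,\tau)+\sqrt{E+\tau^2}\;\Upsilon_2(E+\tau^2,\tau)\Big)dE .
\]
We have $0\le\sqrt{E+\tau^2}-\sqrt E\le\tau^2/\sqrt E$, and $J/\sqrt E$ is
integrable. So the terms with $\Upsilon_1$ and $\Upsilon_2$ are affine in $\tau$ up
to $O(\tau^2)$. Altogether, for some real constants $c_0',c_1'$,
\[
\Psi=c_0'+c_1'\tau+\tfrac12\Upsilon_0(\tau)\big(\widehat J(\tau)-\widehat J(0)\big)+O(\tau^2),
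\qquad\widehat J(\tau):=\int_0^\delta\frac{J(E)\,dE}{\sqrt{E+\tau^2}} .
\]
The difference $\widehat J(0)-\widehat J(\tau)$ tends to zero with $\tau$. On the
other hand, for $\tau^2<\delta$,
\[
\widehat J(0)-\widehat J(\tau)
\ge\int_0^{\tau^2}J(E)\Big(\frac1{\sqrt E}-\frac1{\sqrt{E+\tau^2}}\Big)dE
\ge\tau\inf_{0<E<\tau^2}J(E),
\]
and the infimum tends to infinity. By \eqref{Ups0}, $\Psi-c_0'-c_1'\tau$ is
$o(\tau)$ but not $O(\tau^2)$. This is the second assertion.

Finally, a harmonic extension of $S$ would be real analytic near
$[\zeta_0,\zeta_1]$. By Lemma \ref{lem:formula} and the first assertion, its
derivative along the real axis would equal $\Psi$ on $(\zeta_0,\zeta_1]$. This
contradicts the second assertion.
\end{proof}

We can now prove our first main result.

\begin{theorem}[instability of small shocks]\label{thm:weak}
Let $d\ge2$, let $p$ satisfy \eqref{press}, and let $\kappa,\mu,\nu$ be smooth and
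positive. Let $\mathcal I\subset(0,\infty)$ be a compact interval and
$0<\delta<1$. There are $a_0,h_0,c_0>0$ such that the following holds, with
$\bar\rho$ and $\eta$ as in \eqref{scal}. If
\[
\rho_\pm\in\mathcal I,\qquad0<\rho_+-\rho_-\le a_0,\qquad0<\e\le h_0\eta,
\]
then the shock profile is spectrally unstable. More precisely, at the wave number
$k=\eta^2\big(3\bar\rho\,\kappa(\bar\rho)/p'(\bar\rho)\big)^{1/2}$ it has at least
$c_0\eta/\e$ eigenvalues with
\[
\Re\lambda>(1-\delta)\,\frac{\sqrt2\,\bar\rho\,\kappa(\bar\rho)}{\sqrt{p'(\bar\rho)}}\,\eta^3 .
\]
\end{theorem}

\begin{proof}
Otherwise, for each $n$ there is a counterexample with $a_0=h_0=c_0=1/n$. After
passing to a subsequence, these profiles form a sequence of type (W). Take
$\zeta_1$ large and
\[
\Omega=\{(1-\delta)\zeta_0<\Re\zeta<\zeta_1+1,\ |\Im\zeta|<1\}.
\]
By \eqref{kzeta} and Lemma \ref{lem:evans}, $h_nN_n(\Omega)\to0$. This contradicts
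Proposition \ref{prop:crit} and Lemma \ref{lem:sing}.
\end{proof}

\begin{remark}
The theorem covers polytropic and isothermal pressures, constant coefficients,
and the quantum Navier--Stokes system, in which $\kappa$ is proportional to
$1/\rho$ and $\nu=2\mu$ is proportional to $\rho$. Since $\eta$ is comparable to
$(\rho_+-\rho_-)^{1/2}$, its hypothesis is \eqref{range}. The one-dimensional
stability theorems of \cite{Hu,FLP,HKKL} fix $\e$ and let the amplitude tend to
zero, so they concern the opposite regime $h\to\infty$.
\end{remark}

\section{Spectral instability of shocks of arbitrary amplitude}\label{sec:large}

We now fix $p,\kappa,\mu$ and a Lax shock, and work in case (F), where
$\zeta=\lambda$. For $0\le E<E_{\max}$ let $z_E(x)$ be the nonconstant orbit of $F$
in $K$ with energy $E$, parametrized so that the density is least at $x=0$. Thus
$z_0$ is the solitary wave. Its transverse instability is due to Benzoni-Gavage
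\cite{BG} and to Rousset and Tzvetkov \cite{RT}. We recall the argument of
\cite{RT} in our notation.

\begin{lemma}\label{lem:soliton}
There are $k>0$ and $\lambda_0>0$ such that \eqref{EK}, along $z_0$ and with
$\zeta=\lambda_0$, has a nontrivial solution $(r,w)\in H^2\times H^2$.
\end{lemma}

\begin{proof}
The system can be written $\cH(k)(r,w)=\zeta(-w,r)$, where $\cH(k)$ is the
self-adjoint operator with domain $H^2\times H^2$ and quadratic form
\[
\int_\R\Big(\kappa(r')^2+Gr^2+R\big(w'+Ur/R\big)^2+k^2(\kappa r^2+Rw^2)\Big)dx .
\]
We have $G(\pm\infty)=f'(\rho_+)/\rho_+>0$, so the essential spectrum of $\cH(k)$
is positive for $k>0$. The kernel of $-\partial_x\kappa\partial_x+G$ contains $R'$,
which vanishes exactly once. Hence this operator has exactly one negative
eigenvalue, and for $k>0$ the operator $\cH(k)$ has at most one nonpositive
eigenvalue, counted with multiplicity.

For large $k$, $\cH(k)$ is positive. For small $k$ it is not: take a compactly
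supported $r$ with $\int(\kappa(r')^2+Gr^2)<0$, and a compactly supported $w$ for
which $w'+Ur/R$ is small in $L^2$. So for some $k_0>0$ the kernel of $\cH(k_0)$ is
spanned by one vector $\Phi$, and $\langle\partial_k\cH(k_0)\Phi,\Phi\rangle>0$.
For small real $\zeta$, the implicit function theorem in the unknowns $k$ and
$\Phi_1\perp\Phi$ gives a solution $(r,w)=\Phi+\Phi_1$.
\end{proof}

From now on $(k,\lambda_0)$ is any such pair. Let $M(E,\lambda)$ be the evolution
matrix along $z_E$ from $-L/2$ to $L/2$. Let $A^\wedge(z,\lambda)$ be the matrix of
the system induced on $\wedge^2\C^4$, minus $\beta(\lambda)$ times the identity. By
Lemma \ref{lem:hyp}(i), $0$ is a simple eigenvalue of
$A^\wedge_+:=A^\wedge(z_+,\lambda)$ and the other eigenvalues have negative real
part. Hence $e^{xA^\wedge_+}$ converges to a projection $\Pi(\lambda)$ of rank one as
$x\to+\infty$. The next lemma is the form of Gardner's theorem \cite{Ga} that we
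need.

\begin{lemma}\label{lem:gardner}
There is a holomorphic function $\mathsf d_0$ on $\{\Re\lambda>0\}$ such that
\[
e^{-\beta(\lambda)L(E)}\wedge^2\!M(E,\lambda)\to\mathsf d_0(\lambda)\Pi(\lambda)
\qquad\text{as }E\to0,
\]
locally uniformly. It vanishes exactly when $Y'=A(z_0(x),\lambda)Y$ has a
nontrivial bounded solution.
\end{lemma}

\begin{proof}
Put $\varrho=\rho_+-R$. On $K$ we have $|Q|\le C\varrho$, so \eqref{profile} with
$\e=0$ gives $\varrho''\ge c\varrho$ where $\varrho$ is small. Since
$\varrho'(\pm L/2)=0$, comparison with a hyperbolic cosine yields
$|z_E(x)-z_+|\le Ce^{-c|x|}$ for $|x|\le L/2$, uniformly for small $E\ge0$.

Let $\Phi_T$ be the evolution matrix of $A^\wedge(z_0(x),\lambda)$ from $-T$ to $T$.
By the last estimate and Gronwall's inequality, $\Phi_T$ is bounded uniformly in
$T$. For the same reason the evolution matrices of $A^\wedge(z_E(x),\lambda)$ over
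$[T,L/2]$ and $[-L/2,-T]$ are $e^{(L/2-T)A^\wedge_+}+O(e^{-cT})$. Since $z_E\to z_0$
on $[-T,T]$,
\[
\limsup_{E\to0}\big|e^{-\beta L}\wedge^2\!M-\Pi\Phi_T\Pi\big|\le Ce^{-cT},\qquad
\limsup_{T'\to\infty}|\Phi_{T'}-\Pi\Phi_T\Pi|\le Ce^{-cT},
\]
locally uniformly in $\lambda$. So $e^{-\beta L}\wedge^2\!M$ and $\Phi_T$ converge
to the same limit, which has the form $\mathsf d_0\Pi$.

Let $Y^1,Y^2$ and $Z^1,Z^2$ be bases of the solutions along $z_0$ which decay at
$-\infty$ and at $+\infty$. The coefficients converge exponentially and $\tr A=0$.
So $e^{-\beta x}Y^1\wedge Y^2\to\chi_u$ at $-\infty$ and
$e^{\beta x}Z^1\wedge Z^2\to\chi_s$ at $+\infty$, where $\chi_u$ and $\chi_s$ are
nonzero and represent the unstable and stable subspaces of $A(z_+,\lambda)$. Then
$e^{-\beta x}Y^1\wedge Y^2\to\mathsf d_0\chi_u$ at $+\infty$. The constant
Wronskian $Y^1\wedge Y^2\wedge Z^1\wedge Z^2$ thus equals
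$\mathsf d_0\,\chi_u\wedge\chi_s$, and $\chi_u\wedge\chi_s\ne0$. This proves the
last assertion.
\end{proof}

Fix $0<\lambda_*<\lambda_0$. Let $\cU$ be the set of smooth positive functions
$\nu$ for which there are $\delta_0,\e_0,c_0>0$ with the following property: if
$\|\tilde\nu-\nu\|_{C^2([\rho_0,\rho_+])}<\delta_0$ and $0<\e\le\e_0$, then the
profile with longitudinal viscosity $\tilde\nu$ has at least $c_0/\e$ eigenvalues
with $\Re\lambda>\lambda_*$ at wave number $k$. In particular, for $\nu\in\cU$ the
profile is spectrally unstable for all small $\e$.

\begin{theorem}[instability at arbitrary amplitude]\label{thm:large}
Let $d\ge2$, let $p$ satisfy \eqref{press}, let $\kappa,\mu$ be smooth and
positive, and consider a Lax shock of any amplitude. Then $\cU$ is open and dense
among the smooth positive functions, in the $C^\infty_{\rm loc}$ topology. More
precisely, there is $\rho_1\in(\rho_0,\rho_-)$ such that, for every smooth positive
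$\nu$ and every nonzero $\chi\ge0$ in $C_c^\infty((\rho_0,\rho_1))$,
\[
\nu+\vartheta\chi\in\cU\qquad\text{for all }\vartheta\ge0\text{ with at most one exception.}
\]
\end{theorem}

\begin{proof}
The set $\cU$ is open by definition, and its density follows from the last
assertion. Let $\Omega\subset\{\Re\lambda>\lambda_*\}$ be a rectangle containing
$\lambda_0$ and a large real number $\zeta_1$. Let $\Omega_0$ and $E_1$ be given by
Proposition \ref{prop:crit}, and write $I_\nu$, $S_\nu$ to show the dependence on
$\nu$. If $\nu\notin\cU$, there is a sequence of type (F) with
$\e_nN_n(\Omega)\to0$, and so $S_\nu$ extends harmonically to $\Omega$.

By Lemmas \ref{lem:hyp}, \ref{lem:soliton} and \ref{lem:gardner},
$\mathsf d_0(\lambda_0)=0$ and $\mathsf d_0(\zeta_1)\ne0$. Choose a small circle
$\mathcal C\subset\Omega$ around $\lambda_0$ on which $\mathsf d_0\ne0$. Choose a
connected open set $\Omega_1$ which contains $\mathcal C$ and $\zeta_1$ and has
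compact closure in $\Omega\setminus\{\mathsf d_0=0\}$. By Lemma \ref{lem:gardner}
there is $E_2\in(0,E_1)$ such that, for $E\le E_2$ and $\lambda\in\Omega_1$, the
matrix $e^{-\beta L}\wedge^2\!M$ has a simple dominant eigenvalue
$\mathsf d_E(\lambda)$ with $|\mathsf d_E-\mathsf d_0|\le\frac12|\mathsf d_0|$.
Therefore
\[
\Lambda(E,\cdot)=L(E)\,\Re\beta+\log|\mathsf d_E|
\]
is harmonic on $\Omega_1$. The flux of its gradient through $\mathcal C$ is $2\pi$
times the winding number of $\mathsf d_E$. This winding number equals that of
$\mathsf d_0$, which is at least one.

Define $\rho_1\in(\rho_0,\rho_-)$ by $H(\rho_1,0)=E_2$. Let
$\nu_i=\nu+\vartheta_i\chi$ with $0\le\vartheta_1<\vartheta_2$. Orbits with
$E\ge E_2$ stay in $\{R\ge\rho_1\}$. So by \eqref{energy}, $I_{\nu_1}\le I_{\nu_2}$,
with equality for $E\ge E_2$ and strict inequality for small $E$. On $\Omega_0$,
\[
S_{\nu_1}-S_{\nu_2}=\int_0^{E_2}\Big(\frac1{I_{\nu_1}(E)}-\frac1{I_{\nu_2}(E)}\Big)
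\Lambda(E,\cdot)\,dE .
\]
The right side is harmonic on $\Omega_1$ and has positive flux through
$\mathcal C$. If both $S_{\nu_i}$ extended harmonically to $\Omega$, the difference
of the extensions would coincide with the right side on the connected set
$\Omega_1$, and the flux would be zero. Hence at least one of $\nu_1,\nu_2$ belongs
to $\cU$.
\end{proof}

\begin{remark}
Adding $\vartheta\chi$ to $\nu$ only increases the bulk viscosity, so it preserves
thermodynamic admissibility. Theorem \ref{thm:large} does not decide whether a
given function, for instance a constant, lies in $\cU$ when the shock is large.
For small shocks Theorem \ref{thm:weak} gives instability without exceptions, and
we expect that there are none in general.
\end{remark}

\section{Nonlinear instability}\label{sec:nl}

In this section $\e$ is fixed. Let $\mathbb D$ be either $\R^d$ or the cylinder
$\R\times(\R/\frac{2\pi}k\mathbb Z)^{d-1}$, and let
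$\cX^\ell=H^{\ell+1}(\mathbb D)\times H^\ell(\mathbb D)^d$, with norm
$\|\cdot\|_\ell$.

\begin{theorem}[nonlinear instability]\label{thm:nonlinear}
Suppose that a profile has an unstable eigenvalue at wave number $k$, as in
Theorem \ref{thm:weak} or \ref{thm:large}. Let $\ell>d/2+1$ be an integer. Then
there are $\delta_0>0$ and initial perturbations, arbitrarily small in $\cX^\ell$,
for which the solution of \eqref{NSK} reaches an $\cX^\ell$-distance at least
$\delta_0$ from the set of all translates of the profile.
\end{theorem}

\begin{proof}
\emph{Step 1: the time-one map.} System \eqref{NSK} is parabolic (cf.\ \cite{Ko}).
To see this in our setting, let $\cL$ be the linearized operator acting on
$W=(r,\mathbf v)$. For small $\delta>0$, give $\cX^\ell$ the equivalent inner
product with square norm
\[
\|r\|_{L^2}^2+\sum_{|\iota|\le\ell}\int_{\mathbb D}\Big(\kappa(R)|\nabla\partial^\iota r|^2
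+R|\partial^\iota\mathbf v|^2+2\delta\,\partial^\iota\mathbf v\cdot\nabla\partial^\iota r\Big).
\]
We compute $\langle\cL W,W\rangle$ up to terms bounded by
$C\|W\|_\ell\|W\|_{\ell+1}$. In the first two summands the third order terms
cancel, and the viscosity contributes at most
$-c\|\nabla\partial^\iota\mathbf v\|_{L^2}^2$. The last summand contributes at most
$\delta\big(-c\|\Delta\partial^\iota r\|_{L^2}^2+C\|\nabla\partial^\iota\mathbf v\|_{L^2}^2\big)$.
For small $\delta$ we get
\[
\langle\cL W,W\rangle\le-c\|W\|_{\ell+1}^2+C\|W\|_\ell^2 .
\]
This gives an a priori estimate for the map $W\mapsto(W_t-\cL W,W(0))$ from
\[
\mathcal E:=L^2(0,1;\cX^{\ell+1})\cap H^1(0,1;\cX^{\ell-1})\subset C([0,1];\cX^\ell)
\]
to $L^2(0,1;\cX^{\ell-1})\times\cX^\ell$. The estimate is uniform when $(R,U)$ is
deformed linearly to a constant state, where the problem is solved by the Fourier
transform. By the method of continuity the map is an isomorphism.

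Solved for $(\rho_t,u_t)$, system \eqref{NSK} is linear in its highest derivatives,
and $H^{\ell-1}$ is an algebra. So its right side is a smooth map from a
neighborhood of $0$ in $\mathcal E$ to $L^2(0,1;\cX^{\ell-1})$. By the implicit
function theorem, the time-one map $\cT$ for perturbations is defined and smooth
near $0$ in $\cX^\ell$, with $\cT(0)=0$ and $D\cT(0)=\cM:=e^{\cL}$.

\emph{Step 2: growth.} We follow Henry, Perez and Wreszinski \cite{HPW}. On the
cylinder, $e^\lambda$ is an eigenvalue of $\cM$. On $\R^d$ it is an approximate
eigenvalue, as one sees by multiplying the eigenfunction by slowly varying cutoffs
in $y$. So the spectral radius $\varrho$ of $\cM$ exceeds one. A point of the
spectrum of modulus $\varrho$ is an approximate eigenvalue. Taking the real or
imaginary part of an approximate eigenvector, we find for each $N$ a real $V_N$
with
\[
\|\cM^iV_N\|_\ell\le2\varrho^i\quad(0\le i\le N+1),\qquad
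\|(\cM-1)\cM^NV_N\|_\ell\ge c\varrho^N,
\]
where $c$ is independent of $N$. Put $W_0=\delta\varrho^{-N}V_N$ and
$W_{i+1}=\cT(W_i)$. We have $\|\cM^i\|\le C\varrho^{3i/2}$ and
$\cT(W)=\cM W+O(\|W\|_\ell^2)$. For a small $\delta$ independent of $N$, Duhamel's
formula and induction give
\[
\|W_i\|_\ell\le3\delta\varrho^{i-N},\qquad
\|W_i-\cM^iW_0\|_\ell\le C\delta^2\varrho^{2(i-N)}\qquad(0\le i\le N+1).
\]
Hence $\|\cT(W_N)-W_N\|_\ell\ge c\delta/2$ if $\delta$ is small enough. The
translates of the profile which lie near it are fixed points of the Lipschitz map
$\cT$. So $W_N$ stays at a distance from all translates which is bounded below
independently of $N$, while $W_0\to0$ as $N\to\infty$.
\end{proof}

\appendix
\section{Results for the KP-I--Burgers equation}

The proof of Theorem \ref{thm:weak} also applies to the model equation
\begin{equation}\label{KPB}
(u_t+6uu_x+u_{xxx}-\e u_{xx})_x=3u_{yy}.
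\end{equation}
After scaling and a Galilean transformation, its planar fronts are the solutions
of $\phi''=3(1-\phi^2)+\e\phi'$ with $\phi(\pm\infty)=\mp1$. They exist for every
$\e>0$ \cite{BS}. A decaying perturbation $w'(x)e^{\lambda t+iy}$, which has zero
mean in $x$, solves the linearized equation if
\begin{equation}\label{KPBlin}
(w'''-\e w''+6\phi w'+\lambda w)'+3w=0 .
\end{equation}

\begin{theorem}\label{thm:KP}
For every $0<\lambda_*<2\sqrt2$ there are $\e_0,c_0>0$ such that, for
$0<\e\le\e_0$, problem \eqref{KPBlin} has at least $c_0/\e$ eigenvalues with
$\Re\lambda>\lambda_*$.
\end{theorem}

\begin{proof}
Let $\e_n\to0$. The fronts satisfy $H_0(\phi,\phi')'=-\frac12\e_n(\phi')^2$, so
they have all the properties listed in Section \ref{sub:limits}, with $h_n=\e_n$.
With $\lambda=4\zeta$, the first order form of \eqref{KPBlin} is of the type
\eqref{reduced}, without the fifth component, and its limit is \eqref{KPlin}. The
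proof of Proposition \ref{prop:crit} applies with $\gamma=0$ and two solutions
$Z^i$. We conclude by Lemma \ref{lem:sing}, as in the proof of Theorem
\ref{thm:weak}.
\end{proof}

A transverse viscosity $-\e_2u_{yy}$ inside the parentheses in \eqref{KPB}, as in
\cite{CRS}, shifts these eigenvalues by $-\e_2$. So for every fixed
$0\le\e_2<2\sqrt2$ the front is unstable for all small $\e$.

\end{document}
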